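\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

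\begin{document}

\title[The sine-Gordon kink under integrable perturbations]{Asymptotic stability of the sine-Gordon kink\\ under integrable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which perturbations of the sine-Gordon kink in the unweighted space $F^{3/2}_{1,\infty}\times F^{1/2}_{1,\infty}$ disperse at the free rate $t^{-1/2}$. They are exactly those whose Jost determinant has no real zeros and a single zero in the upper half-plane. Neither symmetry nor smallness is assumed. All small perturbations satisfy this condition, and their decay constant is proportional to their norm. In the closure of the test functions we also prove modified scattering, uniformly in space. The data space contains every Besov, Triebel--Lizorkin, or weighted Sobolev space for which the small data estimate is true. The proof compares the Jost solutions at time $t$ with those of the initial data along the classical trajectories.
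\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The sine-Gordon model}

We consider real solutions of
\begin{equation}\label{sg}
 (\partial_t^2-\partial_x^2)\phi+\sin\phi=0,\qquad (\phi,\partial_t\phi)|_{t=0}=(K+u_0,u_1),
\end{equation}
where $K(x)=4\arctan(e^x)$ is the static kink. Translations and Lorentz boosts turn $K$ into the moving kinks $K(\gamma(x-\ell t-x_0))$, with $|\ell|<1$ and $\gamma=(1-\ell^2)^{-1/2}$. A perturbed kink is expected to approach one of these, up to radiation that decays like a free Klein--Gordon wave.

For the linear Klein--Gordon equation, decay at the rate $t^{-1/2}$ needs $3/2$ derivatives of the data in $L^1$ and no spatial weight, see for instance \cite{EKMT}. The known decay estimates near the kink need both weights and more derivatives. In this paper we remove both losses. We also replace smallness by a condition that is necessary and sufficient.

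\subsection{Previous results}

Write $\|f\|_{H^{m,s}}=\|\jap x^sf\|_{H^m}$. Orbital stability of the kink is due to Henry--Perez--Wreszinski \cite{HPW}. Wobbling kinks rule out asymptotic stability in the energy space. Alejo--Mu\~noz--Palacios \cite{AMP} proved local asymptotic stability on a manifold of symmetric finite energy data.

L\"uhrmann--Schlag \cite{LS} proved $t^{-1/2}$ decay and modified scattering, with remainder $O(t^{-2/3+\delta})$, for odd perturbations that are small in $H^{3,1}\times H^{2,1}$. Chen--L\"uhrmann \cite{CL} removed the parity assumption in the same space. Neither proof uses complete integrability.

Using the B\"acklund transform, Koch--Yu \cite{KY} obtained $t^{-1/2}$ decay and asymptotics for small data in $H^{m,1}\times H^{m-1,1}$ with $m>5/2$. They also obtained convergence in $L^\infty$, without a rate, for small data in $H^{1,s}\times H^{0,s}$ with $s>1/2$. The weakest assumption known to us for decay with a rate is that of Chen--Liu--Lu \cite{CLL}. They proved soliton resolution by inverse scattering for generic data in $H^{2,s}\times H^{1,s}$ with $s>1/2$, and in particular for small perturbations of the kink in this space. Their genericity assumption excludes spectral singularities. For the focusing cubic Schr\"odinger equation, Kamvissis \cite{Kam} exhibited a logarithmic loss of decay caused by such singularities.

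\subsection{Main result}

Our data space is the product of Triebel--Lizorkin spaces
\[
 \cX:=F^{3/2}_{1,\infty}(\R)\times F^{1/2}_{1,\infty}(\R).
\]
An elementary description is given in \eqref{diff}. Let $\cX_0$ be the closure of $C_c^\infty\times C_c^\infty$ in $\cX$. It contains $B^{3/2}_{1,1}\times B^{1/2}_{1,1}$, hence $W^{2,1}\times W^{1,1}$. It also contains $H^{3/2,s}\times H^{1/2,s}$ for every $s>1/2$.

The Lax operator of \eqref{sg} has a Jost determinant $a(z)$, the reciprocal of the transmission coefficient. It is holomorphic in the upper half-plane $\C_+$ and continuous up to the boundary, see Subsection~\ref{ss:lax}. The relevant condition on the data is
\begin{equation}\label{S}\tag{S}
 \text{$a$ has no real zeros and exactly one zero in $\C_+$, counted with multiplicity.}
\end{equation}
Under \eqref{S} we set $\nu(\xi):=-\frac1\pi\log|a(e^\xi)|\ge0$. For $|x|<t$ we define $\rho>0$ and $\xi_0\in\R$ by
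\[
 t=\rho\cosh\xi_0,\qquad x=-\rho\sinh\xi_0 .
\]

\begin{theorem}\label{main}
Let $(u_0,u_1)\in\cX$, let $\varepsilon:=\|(u_0,u_1)\|_{\cX}$, and let $\phi$ solve \eqref{sg}.
\begin{enumerate}
\item[(i)] Condition \eqref{S} holds if and only if there are $\ell\in(-1,1)$, $C_*<\infty$, and a bounded function $q(t)$ with a limit as $t\to\infty$, such that
\begin{equation}\label{decay}
 \|\phi(t,\cdot)-K(X(t,\cdot))\|_{L^\infty}\le C_*\jap t^{-1/2}\quad(t\ge0),\qquad X(t,x):=\gamma(x-\ell t-q(t)).
\end{equation}
\item[(ii)] The data satisfying \eqref{S} form an open subset of $\cX$ that contains the data of all moving kinks. There are absolute constants $\varepsilon_0,C>0$ such that $\varepsilon\le\varepsilon_0$ implies \eqref{S}, and \eqref{decay} then holds with $C_*+|\ell|+\sup|q|\le C\varepsilon$.
\item[(iii)] If \eqref{S} holds and $(u_0,u_1)\in\cX_0$, then $q$ can be chosen so that, uniformly in $x\in\R$ as $t\to\infty$,
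\begin{equation}\label{asym}
 \phi=K(X)+4\sqrt{\frac{\nu(\xi_0)}{\rho}}\,\Re\Bigl(\frac{k_\ell+i\tanh X}{k_\ell-i}\,e^{i(\rho-\nu(\xi_0)\log\rho+\Theta)}\Bigr)\one_{\{|x|<t\}}+o(t^{-1/2}).
\end{equation}
Here $k_\ell:=\gamma(\ell t-x)/\rho$, and $\Theta(t,x)$ is real with $\sup_x|\Theta(t,x)|=o(\log t)$.
\item[(iv)] If \eqref{S} holds and $(u_0,u_1)\in H^{3/2,s}\times H^{1/2,s}$ with $s>1/2$, then $\Theta$ can be taken to depend only on $x/t$. For data in $H^{2,1}\times H^{1,1}$ the remainder in \eqref{asym} is then $O(t^{-2/3})$.
\end{enumerate}
For odd data satisfying \eqref{S} one can take $\ell=0$ and $q=0$ throughout.
\end{theorem}

The space $\cX$ cannot be enlarged within the usual scales, even for odd data.

\begin{proposition}\label{opt}
Let $Z^m$ be one of $H^{m,s}$, $B^m_{p,r}$, $F^m_{p,r}$, where $m,s\in\R$, $1\le p,r\le\infty$, and $p<\infty$ in the last case. The bound
\begin{equation}\label{Zbound}
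 \|\phi(t)-K\|_{L^\infty}\le C\jap t^{-1/2}\|(u_0,u_1)\|_{Z^m\times Z^{m-1}}\qquad(t\ge0)
\end{equation}
holds with some $C$ for all odd $u_0,u_1\in C_c^\infty$ of sufficiently small norm if and only if $Z^m\times Z^{m-1}$ embeds in $\cX$. For $H^{m,s}$ this means $m\ge3/2$ and $s>1/2$.
\end{proposition}

\begin{remark}
In contrast to \cite{LS,CL}, our proof uses integrability in an essential way. We do not estimate derivatives of the perturbation, as \cite{CL,KY} do for smoother data. We claim no rate for the convergence of $q(t)$.

In terms of the profile $\widehat W$ of \cite{LS}, the coefficient of the logarithm in \eqref{asym} is $\frac14\jap k^{-3}|\widehat W(k)|^2$ with $k=\sinh\xi_0$. The factor $\jap k^{-3}$ is the one found in \cite{CL}. The arXiv version of \cite{LS} has $\jap k^{-7}(1+3k^2)$ in its place.
\end{remark}

\subsection{Proof ideas and overview}

We follow the outline of the steepest descent method of Deift--Zhou \cite{DZ}, in the $\db$ form of Dieng--McLaughlin--Miller \cite{DMM} that is also used in \cite{BJM,CLL}. The triangular factorization, the scalar conjugation, and the parabolic cylinder model of Its \cite{Its} are taken from that method. Its usual starting point is an extension of the reflection coefficient off the real axis. Estimating this extension requires smoothness of the reflection coefficient, and hence weights on the data.

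We use a different extension. A wave with spectral parameter $e^\xi$ that reaches $(t,x)$ starts at $y(\xi)=x+t\tanh\xi$. We factor the Jost matrix \emph{of the initial data at the point} $y(\xi)$. We then extend the two triangular factors to $e^{\xi+i\eta}$ by evaluating them at $y(\xi\pm\eta)$. Jost solutions are holomorphic in the spectral parameter, so $\db$ acts only through $y$. By the Lax equation this produces the initial perturbation itself, multiplied by a Gaussian in $\eta$. The resulting measure has mass $O(\varepsilon t^{-1/2})$. The Jost solutions at time $t$ are bounded by $1$ a priori, so no iteration and no smallness are needed.

Section~\ref{s:pre} collects background. In Section~\ref{s:setup} we remove the kink and the smooth part of the perturbation from the Lax operator at time zero, and we construct the extension. Section~\ref{s:decay} proves decay and Section~\ref{s:asym} proves the asymptotics. Section~\ref{s:nec} shows that the assumptions are necessary. The proof of Theorem~\ref{main} is assembled in Section~\ref{s:end}.

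\section{Preliminaries}\label{s:pre}

\subsection{Notation and conventions}

We write $\jap y=(1+y^2)^{1/2}$, and $e_1,e_2$ is the standard basis of $\C^2$. Let
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
 T_-(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix},\quad T_+(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix}.
\]
The spectral parameter is $z=e^\theta$ with $\theta=\xi+i\eta$. We set
\[
 k=\sinh\theta,\qquad\omega=\cosh\theta,\qquad\Phi=kx+\omega t .
\]
The operator $\db$ and area integrals refer to $\theta$, except in Subsection~\ref{ss:pc}.

In Sections~\ref{s:setup}--\ref{s:asym} we assume \eqref{S} and take $t\ge t_0$ large. There, $t_0$ and the constants in $\lesssim$, $\simeq$, $O(\cdot)$ may depend on the data, but not on $t,x,z$. They are absolute when $\varepsilon\le\varepsilon_0$, except in statements about weighted data.

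We use the following facts from \cite{Tr1,Tr2}. For $1\le p<\infty$,
\begin{equation}\label{diff}
 \|f\|_{F^{1/2}_{p,\infty}}\simeq\|f\|_{L^p}+\|\cD f\|_{L^p},\qquad
 \cD f(y):=\sup_{0<h\le1}h^{-3/2}\int_{-h}^h|f(y+s)-f(y)|\,ds .
\end{equation}
The norm of $f$ in $F^{3/2}_{1,\infty}$ is equivalent to the sum of the norms of $f$ and $f'$ in $F^{1/2}_{1,\infty}$. Moreover $F^{1/2}_{1,\infty}\subset L^2$ and $H^{1/2}\subset F^{1/2}_{2,\infty}$. Since $\jap y^s\cD f\lesssim\cD(\jap\cdot^sf)+\jap y^s|f|$, it follows that
\begin{equation}\label{wD}
 \|\jap y^s\cD f\|_{L^2}\lesssim\|f\|_{H^{1/2,s}} .
\end{equation}
By Cauchy--Schwarz and density, $H^{3/2,s}\times H^{1/2,s}\subset\cX_0$ for $s>1/2$.

\subsection{The Lax pair and the Jost solutions}\label{ss:lax}

For $(u_0,u_1)\in W^{1,1}\times L^1$, d'Alembert's formula and the Lipschitz continuity of the sine give a unique global solution with $(\phi-K,\partial_t\phi)\in C(\R;W^{1,1}\times L^1)$. On bounded time intervals it is a Lipschitz function of the data. With $w=\partial_t\phi+\partial_x\phi$, equation \eqref{sg} is the compatibility condition of the Lax pair \cite{Kaup,FT}
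\begin{equation}\label{lax}
\begin{aligned}
 \partial_x\psi&=U\psi,& U&=-\frac{iz}4\sigma_3+\frac i{4z}e^{\phi J}\sigma_3+\frac w4J,\\
 \partial_t\psi&=V\psi,& V&=-\frac{iz}4\sigma_3-\frac i{4z}e^{\phi J}\sigma_3+\frac w4J.
\end{aligned}
\end{equation}
For real $z$ both $U$ and $V$ lie in $\mathfrak{su}(2)$. For $\kappa>0$ put
\begin{equation}\label{MK}
 M_{\kappa,X}(z):=\bigl(z+i\kappa e^{K(X)J/2}\sigma_3\bigr)(z+i\kappa\sigma_3)^{-1},\qquad \ell=\frac{1-\kappa^2}{1+\kappa^2},\qquad\gamma=\frac{1+\kappa^2}{2\kappa}.
\end{equation}
If $\phi=K(X)$ with $X=\gamma(x-\ell t-x_0)$, then $M_{\kappa,X}e^{-i\Phi\sigma_3/2}$ solves \eqref{lax}. One checks this by comparing powers of $z$ and using $K'=2\sin(K/2)$.

\begin{lemma}\label{jost}
For $\Im z\ge0$, $z\neq0$, there are unique solutions $\psi_\pm$ of $\partial_x\psi=U\psi$ such that $\mu_-:=e^{i\Phi/2}\psi_-\to e_1$ as $x\to-\infty$ and $\mu_+:=e^{-i\Phi/2}\psi_+\to e_2$ as $x\to\infty$. They have the following properties.
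\begin{enumerate}
\item[(a)] The $\mu_\pm$ are holomorphic in $\C_+$ and continuous on $\overline{\C_+}\cup\{\infty\}$, and $\mu_\pm(-\bar z)=\overline{\mu_\pm(z)}$. The matrix $(\mu_-,\mu_+)$ equals $I$ at $z=\infty$ and $e^{\phi J/2}\sigma_3$ at $z=0$.
\item[(b)] $|\mu_\pm|\le1$, with equality for real $z$.
\item[(c)] Along every line $x=x_0+vt$ with $|v|<1$ one has $\frac d{dt}\psi_\pm=(V+vU)\psi_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is standard, and we recall the argument. For $|z|\ge1$ the matrix $U+\frac{ik}2\sigma_3$ is bounded by a fixed integrable function of $x$. Since $\Im k\ge0$, the Volterra series converge uniformly. As $z\to\infty$ this matrix tends in $L^1$ to the off-diagonal matrix $\frac w4J$, and the Riemann--Lebesgue lemma gives the limit $I$.

For $|z|\le1$ apply the same argument to $e^{-\phi J/2}\psi$. Its coefficient matrix is $\frac i{4z}\sigma_3-\frac{iz}4e^{-\phi J}\sigma_3+\frac14(\partial_t\phi-\partial_x\phi)J$. The factor $\sigma_3$ at $z=0$ comes from $\phi(t,\infty)=2\pi$. The symmetry follows from $U(-\bar z)=\overline{U(z)}$. Part (b) follows from unitarity for real $z$ and the maximum principle.

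For data in $C_c^\infty$ we have $\phi=K$ for large $|x|$, locally uniformly in $t$. Thus $\psi_\pm$ satisfy both equations \eqref{lax} near $\pm\infty$ by \eqref{MK}, and everywhere by compatibility. Part (c) follows by approximation. Indeed, the formula $w(t,x)=w(0,x+t)-\int_0^t\sin\phi(s,x+t-s)\,ds$ shows that the restriction of $w$ to the line depends continuously on the data in $L^1_{\rm loc}$.
\end{proof}

We define
\[
 a(z):=\det(\mu_-,\mu_+),\qquad M(t,x,z):=(\mu_-,\mu_+/a).
\]
Since $U$ and $V$ are traceless, $a$ is independent of $(t,x)$. We have $a(\infty)=1$, $a(0)=-1$, and
\begin{equation}\label{Mlim}
 M(t,x,\infty)=I,\qquad M(t,x,0)=e^{\phi(t,x)J/2}.
\end{equation}
For a moving kink, $M=M_{\kappa,X}$ and $a=(z-i\kappa)/(z+i\kappa)$.

If \eqref{S} holds, the zero of $a$ has the form $i\kappa$ by symmetry. We then define $\ell,\gamma$ by \eqref{MK}. At $z=i\kappa$ we have $\Phi=i\gamma(x-\ell t)$, and $\psi_+=b_\kappa\psi_-$ with a real constant $b_\kappa\ne0$. The number
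\[
 c_*:=\frac{b_\kappa}{2i\kappa a'(i\kappa)}
\]
is real and nonzero. For the static kink $K$ it equals $1$.

\begin{lemma}\label{open}
Condition \eqref{S} is open in $W^{1,1}\times L^1$. If $\varepsilon\le\varepsilon_0$, then \eqref{S} holds and $|\kappa-1|+|c_*-1|\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
By the Volterra series, $\mu_\pm(0,0,\cdot)$ and $a$ are locally Lipschitz functions of the data, in the supremum norm on $\overline{\C_+}$. Apply Rouch\'e's theorem and Cauchy's estimate for $a'$.
\end{proof}

\subsection{The parabolic cylinder model}\label{ss:pc}

The following solution is classical \cite{Its,DZ}. We use it with the focusing sign, as in \cite{BJM}. On the rays $\arg\zeta=\pi/4$ and $\arg\zeta=3\pi/4$, the subscript ``top'' denotes the limit from the sector between them. The subscript ``side'' denotes the other limit.

\begin{lemma}\label{pc}
Let $r\in\C$ and $\nu=\frac1{2\pi}\log(1+|r|^2)$. There is a matrix function $P(\zeta)$, holomorphic off the two diagonals, with $\det P=1$ and $P(\zeta)=J\overline{P(\bar\zeta)}J^{-1}$, such that
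\begin{equation}\label{Pjump}
 P_{\rm side}^{-1}P_{\rm top}=\begin{cases}T_-\bigl(r\zeta^{2i\nu}e^{i\zeta^2/2}\bigr),&\arg\zeta=\pi/4,\\[2pt]
 T_+\bigl(\frac{\bar r}{1+|r|^2}\zeta^{-2i\nu}e^{-i\zeta^2/2}\bigr),&\arg\zeta=3\pi/4.\end{cases}
\end{equation}
It is bounded, uniformly for bounded $r$. At infinity $P=I+P_1/\zeta+O(\zeta^{-2})$, where $P_1$ is off-diagonal and
\[
 P_1e_1=-\sqrt\nu\,e^{i(\pi/4+\arg r+\arg\Gamma(i\nu))}e_2 .
\]
\end{lemma}

The function $P-I$ is the Cauchy integral of its jumps, and these are $O(|r|e^{-|\zeta|^2/2})$. Using $\frac1{\zeta-s}-\frac1\zeta=\frac s{\zeta(\zeta-s)}$ and Fubini's theorem, we obtain for bounded $r$ and $N\ge1$
\begin{equation}\label{Pann}
 \iint_{N\le|\zeta|\le2N}|P-I-P_1/\zeta|\lesssim|r| .
\end{equation}

\section{Setting up the analysis}\label{s:setup}

\subsection{Majorants for the initial data}

Let $F=|u_0|+|u_0'|+|u_1|$ and $c_1=e^{-2}\cos1$. For $\lambda\ge1$ define
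\begin{align*}
 F_\lambda(y)&:=\int_0^\infty\lambda e^{-c_1\lambda s}F(y-s)\,ds,\\
 g_\lambda(y)&:=\frac{(F+F^2+F_\lambda^2)(y)}{\lambda}+\sum_{f\in\{u_0',u_1\}}\int_0^\infty\lambda e^{-c_1\lambda s}|f(y)-f(y-s)|\,ds,
\end{align*}
and $g:=\sup_{\lambda\ge1}\lambda^{1/2}g_\lambda$. A wave packet of frequency $\lambda$ has width $R_\lambda:=t^{1/2}\lambda^{-3/2}$ at time $t$. We measure all remainders by
\begin{equation}\label{Rdef}
 \cR=\cR(t):=\varepsilon t^{-1/4}+\int_\R\sup_{\lambda\ge1}\Bigl(\lambda^{1/2}g_\lambda(y)\min\Bigl\{1,\frac{\jap y}{R_\lambda}\Bigr\}^{3/4}\Bigr)dy .
\end{equation}

\begin{lemma}\label{maj}
We have $\|g\|_{L^1}+\cR\lesssim\varepsilon$. Moreover:
\begin{enumerate}
\item[(a)] For data in $\cX_0$, $\cR(t)\to0$ as $t\to\infty$.
\item[(b)] For data in $H^{3/2,s}\times H^{1/2,s}$ and $0<\varsigma<s-\frac12$, $\jap y^\varsigma g\in L^1$.
\item[(c)] For data in $H^{2,1}\times H^{1,1}$, $\cR(t)\lesssim t^{-1/6}$.
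\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM$ be the Hardy--Littlewood maximal operator. Splitting the integrals in $g_\lambda$ dyadically gives
\[
 g\lesssim F+F^2+\sup_\lambda F_\lambda^2+\cD u_0'+\cD u_1+e^{-c|\cdot|}*F .
\]
Also $\jap y^sF_\lambda\lesssim\cM(\jap\cdot^sF)$ for each $s\ge0$. Since $F\in L^1\cap L^2$, the first claim follows from \eqref{diff}. Part (b) follows in the same way from \eqref{wD}.

For (a), consider $\limsup_{\lambda\to\infty}\lambda^{3/2}\int_0^\infty e^{-c_1\lambda s}|f(y)-f(y-s)|\,ds$. This is subadditive in $f$, bounded from $F^{1/2}_{1,\infty}$ to $L^1$, and zero for test functions. Hence $\lambda^{1/2}g_\lambda\to0$ almost everywhere for data in $\cX_0$. The integrand in \eqref{Rdef} therefore tends to zero almost everywhere, and it is dominated by $g$.

In case (c), $F$ is bounded, and $g_\lambda\lesssim\lambda^{-1}\tilde g$ with $\tilde g=\jap y^{-1}\cM(\jap\cdot(F+|u_0''|+|u_1'|))$. Bound the last factor in \eqref{Rdef} by $(\jap y/R_\lambda)^{1/3}$. The integrand is then $\lesssim t^{-1/6}\jap y^{1/3}\tilde g$, and $\jap y^{1/3}\tilde g\in L^1$ by Cauchy--Schwarz.
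\end{proof}

\subsection{Normal form transformation}

Let $\Sigma_\lambda:=\{\theta:|\eta|\le1,\ e^{-2}\lambda\le\cosh\xi\le e^2\lambda\}$. On $\Sigma_\lambda$ we have $|z|+|z|^{-1}\simeq|\omega|\simeq\lambda$ and $\Re\omega\ge c_1\lambda$. In this subsection $U$ is evaluated at time zero and position $y$, and primes denote $\partial_y$.

\begin{lemma}\label{nf}
There is a bounded matrix $G(y,\theta)$ on $\R\times\{|\eta|\le1\}$, holomorphic in $\theta$, with $\det G=1$ and $G\in SU(2)$ for real $\theta$, such that
\[
 G^{-1}UG-G^{-1}G'=-\tfrac{ik}2\sigma_3+Q,\qquad|Q(y,\theta)|\lesssim g_\lambda(y)\quad\text{for }\theta\in\Sigma_\lambda .
\]
Moreover $G\to I$ as $y\to-\infty$ and $G\to\bigl(\frac{z-i}{z+i}\bigr)^{\sigma_3}$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Set $S=e^{K(y)J/2}\sigma_3$ and $G:=e^{\alpha J}(z+iS)e^{i\beta\sigma_1}(z+i\sigma_3)^{-1}$, where
\[
 \alpha=\frac{u_0}{2(1+z^2)},\qquad f=\frac14(u_1+u_0'\tanh\theta),\qquad\beta(y)=\int_0^\infty e^{-\omega s}f(y-s)\,ds .
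\]
Both $\alpha$ and $\beta$ are bounded, real for real $\theta$, and tend to zero as $|y|\to\infty$. This gives all claims except the bound on $Q$. For that bound we apply the four factors in turn.

The first factor transforms $U$ into
\[
 -\frac{iz}4e^{-2\alpha J}\sigma_3+\frac i{4z}e^{(K+u_0-2\alpha)J}\sigma_3+\Bigl(\frac w4-\alpha'\Bigr)J=U_K+fJ+O(F/\lambda),
\]
where $U_K$ belongs to the static kink. Here we used $2z\alpha=(u_0-2\alpha)/z=u_0/(2\omega)$.

By \eqref{MK}, the second factor transforms $U_K$ into $-\frac{ik}2\sigma_3$. Since $S^2=I$ and $SJ=-JS$,
\[
 (z+iS)^{-1}J(z+iS)=J\,\frac{z^2-1+2izS}{z^2+1}=J\tanh\theta+O(1/\lambda).
\]

Since $\sigma_3\sigma_1=-J$, the third factor leads to
\[
 -\tfrac{ik}2\sigma_3+(f\tanh\theta-k\beta)J+O\bigl(|\beta'|+\lambda|\beta|^2+|\beta|F+F/\lambda\bigr).
\]
Now $|\beta|\lesssim F_\lambda/\lambda$ and
\[
 \beta'=f-\omega\beta=\int_0^\infty\omega e^{-\omega s}(f(y)-f(y-s))\,ds .
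\]
In particular $f\tanh\theta-k\beta=\beta'\tanh\theta$. All terms other than $-\frac{ik}2\sigma_3$ are therefore $O(g_\lambda)$. The last factor is diagonal and independent of $y$, and conjugation by it is bounded.
\end{proof}

For $0\le\eta\le1$ define
\[
 \widehat M(y,\theta):=e^{iky\sigma_3/2}G^{-1}M(0,y,z)e^{-iky\sigma_3/2}=:\begin{pmatrix}A&C\\B&D\end{pmatrix},\qquad a_*(\theta):=\frac{z+i}{z-i}\,a(z).
\]
By \eqref{S}, $|a|\simeq|a_*|\simeq1$ in this strip. We have $\det\widehat M=1$ and
\begin{equation}\label{Mhat}
 \widehat M'=\widetilde Q\widehat M,\qquad\widetilde Q:=e^{iky\sigma_3/2}Qe^{-iky\sigma_3/2}.
\end{equation}
The first column of $G^{-1}M$ tends to $e_1$ at $-\infty$, and the second tends to $e_2/a_*$ at $+\infty$. The determinant then gives $A\to a_*$ at $+\infty$. The entries $A$, $e^{iky}B$, $e^{-iky}C$, $D$ of $G^{-1}M$ are bounded. The Volterra equations thus give, for $\theta\in\Sigma_\lambda$ with $\eta\ge0$,
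\begin{equation}\label{ABC}
\begin{gathered}
 |A-1|+|e^{iky}B|\lesssim\int_{-\infty}^yg_\lambda,\qquad|A-a_*|+|e^{-iky}C|\lesssim\int_y^\infty g_\lambda,\\
 |A'|+|e^{iky}B'|+|e^{-iky}C'|\lesssim g_\lambda(y).
\end{gathered}
\end{equation}
For real $\theta=\xi$ the propagator of \eqref{Mhat} lies in $SU(2)$. The limit $b_*(\xi):=B(\infty,\xi)$ exists, and
\begin{equation}\label{ab}
 |a_*|^2+|b_*|^2=1,\qquad|a_*|=e^{-\pi\nu},\qquad\sqrt{\nu(\xi)}\simeq|b_*(\xi)|\lesssim\|g_{\cosh\xi}\|_{L^1}.
\end{equation}

\subsection{Factorization along the classical trajectories}

Fix $(t,x)$ and let $y(\xi):=x+t\tanh\xi$. If $|x|<t$, put $\lambda_0:=\cosh\xi_0=t/\rho$. We call $(t,x)$ \emph{interior} if $|x|<t$ and $\lambda_0\le t^{1/3}$. At interior points we set
\[
 R:=R_{\lambda_0}=\frac{\rho^{1/2}}{\lambda_0}\ge1,\qquad\zeta:=\rho^{1/2}(\theta-\xi_0),\qquad\delta:=\int_\R g_{\lambda_0}(y)\min\{1,\jap y/R\}^{3/4}dy .
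\]
Then $\rho\ge t^{2/3}$, and the definitions give
\begin{equation}\label{delta}
 \rho^{-1/2}\|g_{\lambda_0}\|_{L^1}\lesssim\min\{\delta,\varepsilon t^{-1/2}\},\qquad\rho^{-1/2}\delta\le t^{-1/2}\cR .
\end{equation}
At all other points we set $R:=0$. We let the trajectories skip the interval $(-R,R)$ by defining
\[
 Y(\xi):=\sgn(y(\xi))\max\{|y(\xi)|,R\}.
\]
At interior points $Y$ jumps at $\xi_0$, and $Y(\xi_0)$ stands for either one-sided limit.

\begin{lemma}\label{geo}
The following hold for $t\ge t_0$.
\begin{enumerate}
\item[(a)] At interior points, $|y(\xi)|\simeq R\rho^{1/2}|\xi-\xi_0|$ for $|\xi-\xi_0|\le1$. Moreover $|y(\xi)|\le R$ implies $|\xi-\xi_0|\lesssim\rho^{-1/2}$.
\item[(b)] $\jap{Y(\xi)}\gtrsim R_{\cosh\xi}$ for all $\xi$.
\item[(c)] There is $c_0\in(0,1)$ such that $|A(Y(\xi'),\theta)|\ge c_0$ whenever $|\xi'-\xi|\le1$ and $0\le\eta\le1$.
\item[(d)] $\bigl|e^{\mp i(\Phi-kY(\xi\pm\eta))}\bigr|\lesssim e^{-ct\eta^2/\cosh\xi}$ for $0\le\eta\le1$.
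\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\cosh\xi$. If $|x|\ge t$, then $|y(\xi)|\gtrsim t\lambda^{-2}$. If $|x|<t$, then $y(\xi)=t\sinh(\xi-\xi_0)/(\lambda\lambda_0)$. For $|\xi-\xi_0|\ge1$ this has modulus $\gtrsim t\max\{\lambda^{-2},\lambda_0^{-2}\}$. Since $t\lambda_0^{-2}=R\rho^{1/2}$ at interior points, (a) follows.

In (b) we may assume $R_\lambda\ge1$. Then $t\lambda^{-2}\ge R_\lambda$, so only the case $|x|<t$, $|\xi-\xi_0|\le1$ remains. In that case $R_\lambda\simeq R_{\lambda_0}$. At interior points $|Y|\ge R_{\lambda_0}$, and otherwise $R_{\lambda_0}\le1$.

For (c), use \eqref{ABC}. If $\lambda$ is large, then $|A-1|\lesssim\lambda^{-1/2}\varepsilon$ is small. If $\lambda$ is bounded, then $|Y(\xi')|\gtrsim t^{1/2}$ by (b), so $A$ is close to $1$ or to $a_*$. For $\varepsilon\le\varepsilon_0$ we have $|A|\ge\frac12$ everywhere.

For (d), note that $\Im k=\lambda\sin\eta$, that $\Im\Phi=y(\xi)\Im k$, and that $\pm(y(\xi\pm\eta)-y(\xi))\gtrsim t\eta\lambda^{-2}$. This proves the bound with $y$ in place of $Y$. Where the two differ we have $\lambda\simeq\lambda_0$ by (a). The exponent then changes by at most $R\Im k\lesssim(t/\lambda)^{1/2}\eta$, which the Gaussian absorbs.
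\end{proof}

Let $\chi(\eta)$ be a smooth cutoff, equal to $1$ for $\eta\le\frac14$ and to $0$ for $\eta\ge\frac12$. In the first quadrant define
\begin{equation}\label{ppm}
 p_-:=\chi(\eta)e^{i\Phi}(AB)(Y(\xi-\eta),\theta),\qquad p_+:=\chi(\eta)e^{-i\Phi}(C/A)(Y(\xi+\eta),\theta).
\end{equation}
Extend these functions to $\C_+$ by $p_\pm(-\bar z)=\overline{p_\pm(z)}$. They are bounded by \eqref{ABC} and Lemma~\ref{geo}.

The function $\cL(\xi):=\log|A(Y(\xi),\xi)|$ is bounded and tends to zero as $|\xi|\to\infty$. For $z\in\C_+$ put
\begin{equation}\label{Delta}
 \Delta(z):=\exp\Bigl(\frac1{\pi i}\int_\R\frac{\cL(\xi')}{\sinh(\xi'-\theta)}\,d\xi'\Bigr).
\end{equation}
The real part of the exponent is the Poisson integral of the even function $s\mapsto\cL(\log|s|)$. Hence $\Delta^{\pm1}$ are bounded, and $|\Delta(e^\xi)|=e^{\cL(\xi)}$ almost everywhere. Also $\Delta(-\bar z)=\overline{\Delta(z)}$, and $\Delta\to1$ at both ends of the positive imaginary axis. Finally, define
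\begin{equation}\label{Edef}
 E(z):=M(t,x,z)\,T_+(-p_+)\,T_-(-p_-)\,\Delta^{-\sigma_3}\quad(\Im z>0),\qquad E(z):=J\overline{E(\bar z)}J^{-1}\quad(\Im z<0).
\end{equation}
By Lemma~\ref{jost}(b), $E$ is bounded away from $\pm i\kappa$, uniformly in $(t,x)$. It satisfies
\begin{equation}\label{Esym}
 E(-\bar z)=\overline{E(z)},\qquad E(-z)=JE(z)J^{-1}.
\end{equation}

\begin{lemma}\label{nojump}
The boundary values of $E$ on the real axis from above and from below agree almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{Esym} it suffices to take $z>0$. By Lemma~\ref{jost}, the values of $(\psi_-,\psi_+/a)=Me^{-i\Phi\sigma_3/2}$ at $(t,x)$ and at $(0,Y(\xi))$ differ by a left factor in $SU(2)$. Since $G\in SU(2)$, the matrix $M(t,x,z)$ is an element of $SU(2)$ times
\[
 e^{-i\Phi\sigma_3/2}\widehat M(Y(\xi),\xi)e^{i\Phi\sigma_3/2}=A^{\sigma_3}T_-(p_-)T_+(p_+).
\]
As $|A/\Delta|=1$, the boundary value of $E$ from above lies in $SU(2)$. Every $W\in SU(2)$ satisfies $W=J\overline WJ^{-1}$, which proves the claim.
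\end{proof}

\section{Decay estimates}\label{s:decay}

\subsection{The $\db$ estimate}

Let $\fm:=\db E$ in the sense of distributions on $\C\setminus\{0,\pm i\kappa\}$.

\begin{proposition}\label{mass}
The distribution $\fm$ is a measure supported in $\{|\arg(\pm z)|\le\frac12\}$. Its absolutely continuous part has total variation $O(t^{-1/2}\cR)$. A singular part occurs only at interior points. It is carried by the cross $|\xi-\xi_0|=|\eta|$ and its image under $z\mapsto-z$. On the cross its density with respect to $|d\theta|$ is $O(\|g_{\lambda_0}\|_{L^1}e^{-c|\zeta|^2})$. In particular, the total variation satisfies
\[
 \|\fm\|\lesssim\varepsilon t^{-1/2}.
\]
\end{proposition}

\begin{proof}
By symmetry we work in the first quadrant. The functions $A,B,C$ are holomorphic in $\theta$ and absolutely continuous in $y$. So $p_\pm$ are locally in $W^{1,1}$ off the cross. Since $M$ and $\Delta$ are holomorphic and all factors in \eqref{Edef} are bounded for $\eta\le\frac12$, we have $|\db E|\lesssim|\db p_+|+|\db p_-|$ off the cross.

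In \eqref{ppm}, $\db$ acts only on $\chi$ and on $Y$. Put $\xi'=\xi\pm\eta$ and $\lambda=\cosh\xi'$. By \eqref{ABC} and Lemma~\ref{geo}(c),(d),
\[
 |\db p_\pm|\lesssim e^{-ct\eta^2/\lambda}\bigl(g_\lambda(Y(\xi'))\,Y'(\xi')+|\chi'(\eta)|\,\|g_\lambda\|_{L^1}\bigr),
\]
where $Y'\ge0$ is the pointwise derivative. Integrating in $\eta$ with $\xi'$ fixed gives
\[
 \iint|\db p_\pm|\lesssim t^{-1/2}\int_\R\lambda^{1/2}g_\lambda(Y(\xi'))Y'(\xi')\,d\xi'+\int_\R e^{-ct/\lambda}\|g_\lambda\|_{L^1}\,d\xi' .
\]
By Lemma~\ref{geo}(b), $\lambda^{1/2}g_\lambda(Y(\xi'))$ is at most a constant times the integrand of \eqref{Rdef} at $y=Y(\xi')$. The first term is therefore $O(t^{-1/2}\cR)$.

For the second term, \eqref{Rdef} gives $\lambda^{1/2}\|g_\lambda\|_{L^1}\le\max\{1,R_\lambda\}^{3/4}\cR\le(1+t/\lambda)\cR$. It is therefore bounded by
\[
 \cR\int_\R\lambda^{-1/2}(1+t/\lambda)e^{-ct/\lambda}\,d\xi'\lesssim t^{-1/2}\cR .
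\]

On the cross, the jump of $E$ is bounded by the jumps of $p_\pm$. These are $O(\|g_{\lambda_0}\|_{L^1}e^{-c\rho\eta^2})$ by \eqref{ABC} and Lemma~\ref{geo}. Their integral is $O(\varepsilon t^{-1/2})$ by \eqref{delta}.

Finally, the real axis carries no mass. To see this, test $\db E$ on $\{|\eta|>\eta_1\}$ and let $\eta_1\to0$. The two boundary terms cancel in the limit by Lemma~\ref{nojump} and dominated convergence.
\end{proof}

\subsection{The center of the kink}

Set
\[
 H:=c_*e^{\gamma(x-\ell t)}\Delta(i\kappa)^2,\qquad\widetilde X:=\log|H|,\qquad\text{where}\quad\log\Delta(i\kappa)=\frac1\pi\int_\R\frac{\cL(\xi)\,d\xi}{\cosh(\xi-\log\kappa)} .
\]
The number $\Delta(i\kappa)$ depends on $x$, but only slowly.

\begin{lemma}\label{center}
There is a bounded function $q(t)$ with a limit as $t\to\infty$ such that $X=\gamma(x-\ell t-q(t))$ satisfies
\[
 |K(\widetilde X)-K(X)|+|\tanh\widetilde X-\tanh X|\lesssim t^{-1/2}\cR .
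\]
If $\varepsilon\le\varepsilon_0$, then $|q|\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Define
\[
 \Lambda(t,x):=\frac1\pi\int_\R\frac{\log\max\{|A(x+t\tanh\xi,\xi)|,c_0\}}{\cosh(\xi-\log\kappa)}\,d\xi,\qquad\gamma q(t):=-\log|c_*|-2\Lambda(t,\ell t).
\]
Then $q$ is bounded, and it converges by dominated convergence. For small data $|q|\lesssim\varepsilon$ by Lemma~\ref{open} and \eqref{ABC}.

The integrands of $\Lambda(t,x)$ and $\log\Delta(i\kappa)$ differ only at interior points, and only where $|y(\xi)|<R$. By \eqref{ABC}, Lemma~\ref{geo}(a), and \eqref{delta},
\[
 |\log\Delta(i\kappa)-\Lambda(t,x)|\lesssim\int_\R\int_{|y(\xi)|\le|y|\le R}g_{\lambda_0}(y)\,dy\,d\xi\lesssim\rho^{-1/2}\delta\le t^{-1/2}\cR .
\]
Next use $|A'|\lesssim(\cosh\xi)^{-1/2}g$ and substitute $v=\tanh\xi$. For $x<x'$, Fubini's theorem gives
\[
 |\Lambda(t,x)-\Lambda(t,x')|\lesssim\int_{-1}^1(1-v^2)^{-1/4}\int_{x+tv}^{x'+tv}g(y)\,dy\,dv\lesssim\varepsilon\Bigl(\frac{x'-x}t\Bigr)^{3/4}.
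\]
Thus $\widetilde X-X=2(\log\Delta(i\kappa)-\Lambda(t,\ell t))$ is bounded, and it is also $O(t^{-1/2}\cR\jap X^{3/4})$. The claim follows because $K'$ and $\tanh'$ decay exponentially.
\end{proof}

\subsection{Reconstruction of the solution}

Let $\be(z):=E(z)e_1$ and
\[
 \cE(z):=\frac1\pi\int\frac s{z-s}\,d\fm(s)\,e_1 ,
\]
where $s$ runs over the $z$-plane. Then $\db\cE=\fm e_1$. For imaginary $z$ the kernel is bounded on the support of $\fm$. It is also integrable in $\theta$ over any annulus $r<|z|<2r$, uniformly in $r$ and $s$. Hence
\begin{equation}\label{Ebound}
 \sup_{z\in i\R}|\cE(z)|+\sup_{r>0}\iint_{r<|z|<2r}|\cE|\lesssim\varepsilon t^{-1/2}.
\end{equation}

\begin{proposition}\label{rec}
We have $c_*>0$ and $|\phi-K(X)|\lesssim\varepsilon t^{-1/2}$. With $W:=e^{K(\widetilde X)J/2}$,
\begin{align}
 \be(z)&=M_{\kappa,\widetilde X}(z)e_1+\frac{i\kappa}{z+i\kappa}(W-I)\cE(i\kappa)+\cE(z),\label{erep}\\
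 e^{\phi J/2}e_1&=We_1+(W-I)\cE(i\kappa)+\cE(0).\label{phirep}
\end{align}
\end{proposition}

\begin{proof}
Near $i\kappa$ we have $E=(\mu_-/\Delta,\Delta\mu_+/a)$. So $\be$ is regular there, and $Ee_2$ has a simple pole with residue $2i\kappa H\be(i\kappa)$. By \eqref{Esym}, $\be(z)=-JE(-z)e_2$. Thus $\be$ has residue $2i\kappa HJ\be(i\kappa)$ at $-i\kappa$.

Subtract this pole and $\cE$ from $\be$. The result is holomorphic on $\C\setminus\{0\}$. It is bounded by \eqref{Ebound} and the mean value inequality, so it is constant. Letting $z\to i\infty$ and using \eqref{Mlim}, we find
\[
 \be(z)=e_1+\frac{2i\kappa}{z+i\kappa}HJ\be(i\kappa)+\cE(z).
\]
At $z=i\kappa$ this gives $\be(i\kappa)=(I-HJ)^{-1}(e_1+\cE(i\kappa))$. Moreover
\[
 I+2HJ(I-HJ)^{-1}=e^{2\arctan(H)J}=e^{\sgn(c_*)K(\widetilde X)J/2}.
\]
Now let $z\to0$ along the positive imaginary axis. By \eqref{Mlim} we obtain \eqref{phirep} with the last matrix in place of $W$.

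By \eqref{Ebound} and Lemma~\ref{center}, $\phi-\sgn(c_*)K(X)$ is within $O(\varepsilon t^{-1/2})$ of $4\pi\mathbb Z$. This function is continuous in $x$ and vanishes at $-\infty$, so it is $O(\varepsilon t^{-1/2})$. Letting $x\to\infty$ shows $c_*>0$. This gives \eqref{erep} and \eqref{phirep}.
\end{proof}

\section{Asymptotics of the radiation}\label{s:asym}

In the first two subsections $(t,x)$ is interior. We write $z_0=e^{\xi_0}$, $a_0=a_*(\xi_0)$, $b_0=b_*(\xi_0)$, and $\nu=\nu(\xi_0)$.

\subsection{Analysis near the stationary point}

\begin{lemma}\label{loc}
For $|\theta-\xi_0|\le\frac12$ and $\eta\ge0$ we have, with errors $O(\delta e^{O(|\zeta|)})$,
\[
 (A,B,C)(-R,\theta)=(1,\,0,\,\bar b_0/a_0),\qquad(A,B,C)(R,\theta)=(a_0,\,b_0,\,0).
\]
\end{lemma}

\begin{proof}
The claims for $A(-R)$, $B(-R)$, and $C(R)$ follow from \eqref{ABC}. We have $|k(\theta)-k(\xi_0)|\lesssim\lambda_0|\theta-\xi_0|=|\zeta|/R$. Cauchy's estimate for $Q$ therefore gives
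\begin{equation}\label{Qdiff}
 |\widetilde Q(y,\theta)-\widetilde Q(y,\xi_0)|\lesssim g_{\lambda_0}(y)\min\{1,\jap y|\zeta|/R\}\,e^{|y|\Im k}.
\end{equation}
By Gronwall's inequality for $-\frac{ik}2\sigma_3+Q$, the propagators of \eqref{Mhat} between points of $[-R,R]$ are $O(e^{O(|\zeta|)})$. Let $\cT(\theta)$ be the propagator from $-R$ to $R$. Duhamel's formula and \eqref{Qdiff} yield
\[
 \cT(\theta)=\cT(\xi_0)+O(\delta e^{O(|\zeta|)})=\begin{pmatrix}a_0&-\bar b_0\\b_0&\bar a_0\end{pmatrix}+O(\delta e^{O(|\zeta|)}).
\]
The first column of $\widehat M(R)=\cT\widehat M(-R)$ gives $A(R)$ and $B(R)$. By Lemma~\ref{geo}(c), $D=(1+BC)/A$ then equals $1/a_0$ at $y=R$, with the same error. The second column of $\widehat M(-R)=\cT^{-1}\widehat M(R)$ gives $C(-R)$.
\end{proof}

Next we separate the jump of $\cL$. Put
\[
 h(\xi):=\cL(\xi)+\pi\nu\one_{\{\xi>\xi_0\}},\qquad\cI:=\int_{|\xi-\xi_0|>\rho^{-1/2}}\frac{h(\xi)\,d\xi}{\sinh(\xi-\xi_0)},\qquad\varphi:=\frac\nu2\log(4\rho)-\frac\cI\pi .
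\]
For real $\theta$ the propagators of \eqref{Mhat} are unitary. So $|a_*(\xi)-a_0|$ is bounded by the integral of \eqref{Qdiff} over $\R$. Combining this with \eqref{ABC} and $|Y|\ge R$, we obtain
\begin{equation}\label{hbound}
 |h(\xi)|\lesssim\int_\R g_{\lambda_0}(y)\min\Bigl\{1,\frac{\jap y\jap s}R\Bigr\}dy\le\delta\jap s^{3/4},\qquad s:=\rho^{1/2}(\xi-\xi_0),\quad|\xi-\xi_0|\le\tfrac12 .
\end{equation}

\begin{lemma}\label{Dloc}
On the rays $\arg\zeta=\pi/4$ and $\arg\zeta=3\pi/4$, for $|\theta-\xi_0|\le\frac14$,
\[
 \Delta=e^{i\varphi}|a_0|\zeta^{-i\nu}+O\bigl((\delta+\rho^{-1/2})(|\zeta|+|\zeta|^{-1/2})\bigr).
\]
\end{lemma}

\begin{proof}
The step $-\pi\nu\one_{\{\xi>\xi_0\}}$ contributes to the exponent in \eqref{Delta} the amount
\[
 -i\nu\log\tanh\frac{\xi_0-\theta}2=-i\nu\log\zeta-\pi\nu+\frac{i\nu}2\log(4\rho)+O(|\zeta|^2/\rho).
\]
On the rays we have $|s-\zeta|\gtrsim|s|+|\zeta|$ for real $s$. By \eqref{hbound}, the contribution of $h$ differs from $\cI/(\pi i)$ by at most a constant times
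\[
 \int_{|s|\le1}\frac{\delta\,ds}{|s|+|\zeta|}+\int_{|s|\ge1}\frac{\delta|s|^{3/4}|\zeta|}{s^2}\,ds+\rho^{-1/2}|\zeta| .
\]
The last term accounts for $|\xi-\xi_0|\ge\frac12$, where $h$ is bounded. Both exponents have bounded real parts, so the claim follows.
\end{proof}

Let $P=P(\zeta)$ be the model of Lemma~\ref{pc} with
\[
 r:=e^{i(\rho-2\varphi)}b_0/\bar a_0 .
\]
By \eqref{ab}, $1+|r|^2=|a_0|^{-2}$, so the two meanings of $\nu$ agree. Also $|r|\lesssim\|g_{\lambda_0}\|_{L^1}$. Let $\chi_0$ be a fixed smooth function of $\theta-\xi_0$, equal to $1$ for $|\theta-\xi_0|\le\frac18$ and to $0$ for $|\theta-\xi_0|\ge\frac14$.

\begin{lemma}\label{res}
We have $\frac1\pi\int\chi_0\,d\fm=\rho^{-1/2}M_{\kappa,\widetilde X}(z_0)P_1+O(t^{-1/2}\cR)$.
\end{lemma}

\begin{proof}
We first compare the jumps of $E$ and $P$ on the support of $\chi_0$. Write $[p]=p_{\rm side}-p_{\rm top}$. By \eqref{Edef},
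\[
 E_{\rm side}^{-1}E_{\rm top}=\begin{cases}T_-(\Delta^{-2}[p_-]),&\arg\zeta=\pi/4,\\ \Delta^{\sigma_3}T_-(p_-)T_+([p_+])T_-(-p_-)\Delta^{-\sigma_3},&\arg\zeta=3\pi/4.\end{cases}
\]
On the second ray $Y(\xi-\eta)\le-R$, so $p_-=O(\delta)$ there. By Lemma~\ref{loc},
\[
 [p_-]=e^{i\Phi}\bigl(a_0b_0+O(\delta e^{O(|\zeta|)})\bigr),\qquad[p_+]=e^{-i\Phi}\bigl(\bar b_0/a_0+O(\delta e^{O(|\zeta|)})\bigr).
\]
Moreover $\Phi=\rho\cosh(\theta-\xi_0)=\rho+\zeta^2/2+O(|\zeta|^4/\rho)$. On the respective rays this gives
\[
 e^{\pm i\Phi}=e^{\pm i(\rho+\zeta^2/2)}+O(\rho^{-1}e^{-c|\zeta|^2}).
\]
Insert Lemma~\ref{Dloc}, and note that $\rho^{-1/2}|b_0|\lesssim\delta$ by \eqref{delta}. We find that $E_{\rm side}^{-1}E_{\rm top}$ differs from \eqref{Pjump} by $O(\delta|\zeta|^{-1/2}e^{-c|\zeta|^2})$. The lower rays follow by reflection.

The singular part of $\db(EP^{-1})$ on the support of $\chi_0$ thus has total variation $O(\rho^{-1/2}\delta)$. Its absolutely continuous part is controlled by Proposition~\ref{mass}. Hence $\iint(\db\chi_0)EP^{-1}=O(t^{-1/2}\cR)$, and
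\[
 \int\chi_0\,d\fm=-\iint(\db\chi_0)E=-\iint(\db\chi_0)E(I-P^{-1})+O(t^{-1/2}\cR).
\]
Since $\det P=1$, \eqref{Pann} allows us to replace $I-P^{-1}$ by $P_1/\zeta$, with error $O(|r|/\rho)$. By \eqref{erep}, \eqref{Esym}, and \eqref{Ebound}, we may then replace $E$ by $M_{\kappa,\widetilde X}$, with error $O(\rho^{-1/2}|r|\varepsilon t^{-1/2})$. Both errors are $O(t^{-1/2}\cR)$ by \eqref{delta}. The Cauchy--Pompeiu formula gives
\[
 -\iint\db\chi_0\,\frac{M_{\kappa,\widetilde X}(e^\theta)}{\theta-\xi_0}=\pi M_{\kappa,\widetilde X}(z_0),
\]
which finishes the proof.
\end{proof}

\subsection{The phase}

At interior points define
\begin{equation}\label{Theta}
 \Theta:=\frac\pi4+\arg(a_0b_0)+\arg\Gamma(i\nu)-\nu\log4+\frac2\pi\cI .
\end{equation}
The arguments are taken in $(-\pi,\pi]$, and are set to zero if $\nu=0$. All terms but the last are bounded functions of $\xi_0$. By Lemma~\ref{pc},
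\begin{equation}\label{P1}
 P_1e_1=-\sqrt\nu\,e^{i(\rho-\nu\log\rho+\Theta)}e_2 .
\end{equation}

\begin{lemma}\label{phase}
Uniformly over interior points, $\cI=o(\log t)$. If $\jap y^\varsigma g\in L^1$ for some $0<\varsigma\le\frac13$, then
\[
 \cI=\pi\int_{\xi_0}^\infty\frac{\nu(\xi_0)-\nu(\xi)}{\sinh(\xi-\xi_0)}\,d\xi+O(t^{-\varsigma/2}).
\]
\end{lemma}

\begin{proof}
Let $\rho^{-1/2}\le|\xi-\xi_0|\le\frac12$. Since $\lambda^{-1/2}\min\{1,\lambda v\}\le\min\{1,v^{1/2}\}$ for $\lambda\ge1$, the first inequality in \eqref{hbound} gives
\[
 |h(\xi)|\lesssim\int_\R g(y)\min\{1,\jap y|\xi-\xi_0|\}^{1/2}dy .
\]
This tends to zero with $|\xi-\xi_0|$, uniformly in $(t,x)$. As $h$ is bounded and $\rho\le t$, the first claim follows.

For the second claim let $h_\infty(\xi)=\pi(\nu(\xi_0)-\nu(\xi))\one_{\{\xi>\xi_0\}}$. We use repeatedly that $\lambda^{-1/2}R_\lambda^{-\varsigma}\le t^{-\varsigma/2}$ for all $\lambda\ge1$. By \eqref{Qdiff}, $|h_\infty|\lesssim\lambda_0^{-1/2}(|s|/R)^\varsigma$ for $|s|\le1$. This range therefore contributes $O(t^{-\varsigma/2})$ to the integral in the statement.

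By \eqref{ABC}, $|h-h_\infty|\lesssim(\cosh\xi)^{-1/2}\jap{Y(\xi)}^{-\varsigma}$. For $\rho^{-1/2}\le|\xi-\xi_0|\le1$ this is $O(t^{-\varsigma/2}|s|^{-\varsigma})$ by Lemma~\ref{geo}(a). For $|\xi-\xi_0|\ge1$ it is $O(t^{-\varsigma/2})$ by Lemma~\ref{geo}(b). Integrating against $|\sinh(\xi-\xi_0)|^{-1}$ proves the claim.
\end{proof}

\subsection{The asymptotic formula}

\begin{proposition}\label{formula}
Let $q$ be as in Lemma~\ref{center}. Let $\Theta$ be given by \eqref{Theta} at interior points and be any real number elsewhere. Then \eqref{asym} holds with remainder $O(t^{-1/2}\cR(t))$.
\end{proposition}

\begin{proof}
Suppose first that $(t,x)$ is not interior. Then $\|\fm\|\lesssim t^{-1/2}\cR$, so $\phi-K(X)=O(t^{-1/2}\cR)$ by \eqref{phirep} and Lemma~\ref{center}. If $|x|<t$, then $R_{\lambda_0}\le1$. By \eqref{ab}, the oscillating term in \eqref{asym} is then $\lesssim t^{-1/2}\lambda_0^{1/2}\|g_{\lambda_0}\|_{L^1}\le t^{-1/2}\cR$.

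Now let $(t,x)$ be interior and $z\in\{0,i\kappa\}$. By \eqref{Esym}, the half-planes $\pm\Re s>0$ give complex conjugate contributions to $\cE(z)$. For $\Re s>0$ we replace the kernel $\frac s{z-s}$ by $\chi_0\frac{z_0}{z-z_0}$. By Proposition~\ref{mass} this costs $O(t^{-1/2}\cR+\rho^{-1}\|g_{\lambda_0}\|_{L^1})$. Lemma~\ref{res} and \eqref{P1} then give
\[
 \cE(z)=2\Re\Bigl(\frac{n\,z_0}{z_0-z}\,\frac{z_0-i\kappa W}{z_0-i\kappa}\,e_2\Bigr)+O(t^{-1/2}\cR),\qquad n:=\sqrt{\nu/\rho}\;e^{i(\rho-\nu\log\rho+\Theta)}.
\]
Apply $e_2^TW^{-1}$ to \eqref{phirep}. We obtain
\begin{align*}
 \sin\frac{\phi-K(\widetilde X)}2&=e_2^T\bigl((I-W^{-1})\cE(i\kappa)+W^{-1}\cE(0)\bigr)\\
 &=2\Re\Bigl(n\,\frac{e_2^T(z_0-i\kappa W^{-1})(z_0-i\kappa W)e_2}{(z_0-i\kappa)^2}\Bigr)+O(t^{-1/2}\cR).
\end{align*}
We have $W+W^{-1}=-2\tanh(\widetilde X)I$ and $z_0^2-\kappa^2=2\kappa z_0\sinh(\xi_0-\log\kappa)=2\kappa z_0k_\ell$. The fraction therefore equals $(k_\ell+i\tanh\widetilde X)/(k_\ell-i)$. By Proposition~\ref{rec} we may replace the sine by its argument, and by Lemma~\ref{center} we may replace $\widetilde X$ by $X$.
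\end{proof}

\section{Necessity of the assumptions}\label{s:nec}

\subsection{The spectral condition}

Assume that \eqref{decay} holds with a bounded function $q(t)\to q_\infty$. Constants may now depend on the solution.

\begin{proposition}\label{noreal}
The function $a$ has no real zeros.
\end{proposition}

\begin{proof}
Suppose $a(z_0)=0$. By symmetry and $a(0)=-1$ we may assume $z_0=e^{\xi_0}>0$. Let $v=-\tanh\xi_0$. For large $T$ put $x_T=\pm T^{1/2}$, with the sign chosen so that $|x_T+(v-\ell)t|\ge T^{1/2}$ for all $t\ge0$. Consider the functions
\[
 f^T_\pm(\zeta):=\mu_\pm\bigl(T,x_T+vT,z_0(1+T^{-1/2}\zeta)\bigr),
\]
which lie in the unit ball of $H^\infty(\C_+)$. Along a sequence $T\to\infty$ they converge to limits $f_\pm$, locally uniformly in $\C_+$ and weak-$*$ on $\R$.

We first show that $f_-\not\equiv0$. Take $z_T=z_0e^{iT^{-1/2}}$. By Lemma~\ref{jost}, $|\mu_-(0,0,z_T)|\to1$. At $z_T$ the Hermitian part of $U+\frac{ik}2I$ is $O(T^{-1/2})$, so $|\mu_-(0,x_T,z_T)|\gtrsim1$. Along the line $x=x_T+vt$, $\Im\Phi$ is constant, and the Hermitian part of $V+vU$ equals
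\[
 \frac{\sin(T^{-1/2})}{4\cosh\xi_0}(I-e^{\phi J})\sigma_3 .
\]
The line stays at distance $\gtrsim T^{1/2}$ from the kink. By \eqref{decay}, $|I-e^{\phi J}|\lesssim\jap t^{-1/2}$ on it for $0\le t\le T$. The norm of the Hermitian part thus has a bounded integral over $[0,T]$. Lemma~\ref{jost}(c) gives $|\mu_-(T,x_T+vT,z_T)|\gtrsim1$, and so $f_-(i)\ne0$.

For real $z\ne0$ the vectors $\psi_\pm$ have length one. Their inner product $b(z)=\psi_+^*\psi_-$ is continuous and independent of $(t,x)$, and
\[
 |\mu_--be^{i\Phi}\mu_+|=|\psi_--b\psi_+|=|a| .
\]
At the points that define $f^T_\pm$ we have, locally uniformly in $\zeta$,
\[
 \Phi-\Phi|_{\zeta=0}\to\Pi(\zeta):=\frac{\zeta^2}{2\cosh\xi_0}+\sgn(x_T)\,\zeta\cosh\xi_0 .
\]
Since $a(z_0)=0$, a further subsequence yields $f_-=c\,e^{i\Pi}f_+$ almost everywhere on $\R$, with $|c|=1$. By boundary uniqueness this identity holds in $\C_+$. Hence $\log|f_-(s+i)|\le C-s/\cosh\xi_0$ for real $s$, and
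\[
 \int_\R\frac{\log|f_-(s+i)|}{1+s^2}\,ds=-\infty .
\]
A bounded holomorphic function with this property vanishes identically. This contradicts $f_-(i)\ne0$.
\end{proof}

\begin{proposition}\label{onezero}
The function $a$ has exactly one zero in $\C_+$, counted with multiplicity.
\end{proposition}

\begin{proof}
By Proposition~\ref{noreal} there are finitely many zeros. Let $\kappa$ correspond to $\ell$ as in \eqref{MK}. Choose a closed disc $\Omega\subset\C_+$ whose interior contains $i\kappa$ and all zeros.

The translates $\phi_n(t,x)=\phi(n+t,\ell n+q_\infty+x)$ all have the Jost determinant $a$. They converge to $\phi_\infty=K(\gamma(x-\ell t))$ uniformly on $[-1,1]\times\R$. By d'Alembert's formula, $\int_x^{x'}(w_n-w_\infty)(0,y)\,dy\to0$ uniformly for $|x-x'|\le1$.

Let $\cT_n(x',x)$ be the propagator of $\partial_x\psi=U\psi$ for $\phi_n$ at time zero. The gauge $\exp(\frac14J\int_x^{x'}w_n)$ removes the term $\frac14w_nJ$, and the remaining coefficients converge uniformly. Therefore $\cT_n-\cT_\infty\to0$ uniformly for $|x-x'|\le1$ and $z\in\Omega$.

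Let $\delta_1>0$ be small. Choose first $L$ and then $n$ large, so that $|\cT_n(x,x-1)-e^{-ik\sigma_3/2}|\le\delta_1$ for all $x\le-L$. Since $\Im k\gtrsim1$ on $\Omega$, such a matrix maps $(1,s)^T$, $|s|\le1$, to a nonzero multiple of $(1,s')^T$ with $|s'|\le(1-c)|s|+C\delta_1$. The slope of $\psi_-$ tends to zero at $-\infty$. So $\psi_-(-L)$ is a nonzero multiple of $(1,s_-)^T$ with $s_-=O(\delta_1)$. Likewise $\psi_+(L)$ is a nonzero multiple of $(s_+,1)^T$ with $s_+=O(\delta_1)$. On $\Omega$, $a$ is thus a nonvanishing holomorphic multiple of
\[
 \det\bigl(e^{ikL/2}\cT_n(0,-L)(1,s_-)^T,\ e^{ikL/2}\cT_n(0,L)(s_+,1)^T\bigr).
\]
By Gronwall's inequality, the matrices $e^{ikL/2}\cT_\infty(0,\mp L)$ are bounded uniformly in $L$. As $L\to\infty$, their values on $e_1$, respectively $e_2$, converge to the Jost solutions of $\phi_\infty$ at the origin. For $L$ and then $n$ large, the determinant is therefore $\frac{z-i\kappa}{z+i\kappa}+O(\delta_1)$. Rouch\'e's theorem proves the claim.
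\end{proof}

\subsection{The function space}

\begin{proof}[Proof of necessity in Proposition~\ref{opt}]
Let $f\in C_c^\infty$ be real and even. Apply \eqref{Zbound} to the odd data $u_0=0$, $u_1=\epsilon(\partial_x-\tanh x)f$, and let $\epsilon\to0$ at fixed $t$. The factorization used in \cite{LS} gives
\[
 (-\partial_x^2+1-2\sech^2x)(\partial_x-\tanh x)=(\partial_x-\tanh x)(-\partial_x^2+1).
\]
So the linearized solution is $v=(\partial_x-\tanh x)\frac{\sin(t\jap{i\partial_x})}{\jap{i\partial_x}}f$, and $\|v(t)\|_{L^\infty}\lesssim t^{-1/2}\|f\|_{Z^m}$.

For any real $f\in C_c^\infty$ and fixed $k\in\R$, stationary phase gives, at $x=-tk/\jap k$ and for $j=0,1$,
\begin{equation}\label{sp}
 \partial_x^j\frac{\sin(t\jap{i\partial_x})}{\jap{i\partial_x}}f=t^{-1/2}\jap k^{1/2}\Im\bigl((ik)^je^{i(t/\jap k+\pi/4)}\hat f(k)\bigr)+o(t^{-1/2}),
\end{equation}
where $\hat f$ is the unitary Fourier transform. Hence $\sup_k\jap k^{3/2}|\hat f(k)|\lesssim\|f\|_{Z^m}$ for even $f$.

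Let $\chi_1\ge0$ be a nonzero even test function supported in $1<|x|<2$. As $n\to\infty$, the choice $f=\chi_1\cos(nx)$ forces $m\ge3/2$. In the weighted scale, $f=\sum_{j=1}^n2^{-j}\chi_1(2^{-j}x)$ has $\hat f(0)\simeq n$, while its norm is $O(n^{1/2})$ if $s\le1/2$. So $s>1/2$. In the other two scales, $f=\chi_1(x/n)$ forces $p=1$. All remaining spaces $Z^m\times Z^{m-1}$ embed in $\cX$, except when $Z^m=B^{3/2}_{1,r}$ with $r>1$.

To exclude this case we focus many frequencies at one point. Let $f_j=2^{-3j/2}\chi_1(x)\cos(2^jx+\alpha_j)$ and $x_j=3t+t2^j/\jap{2^j}$, and take
\[
 f=\sum_{n<j\le2n}\bigl(f_j(x-x_j)+f_j(-x-x_j)\bigr).
\]
Then $\|f\|_{B^{3/2}_{1,r}}\lesssim n^{1/r}$, uniformly in $t$ and in the $\alpha_j$. Fix $n$ large and let $t\to\infty$. By finite speed of propagation, the reflected terms do not contribute to $v(t,3t)$. By \eqref{sp} and translation invariance, the $\alpha_j$ can be chosen, depending on $t$, so that each of the other terms contributes at least $ct^{-1/2}$. Thus $n\lesssim n^{1/r}$, which forces $r=1$.
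\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:end}

Assume \eqref{S}. Take $\ell$ from \eqref{MK} and $q$ from Lemma~\ref{center}, and set $q(t)=q(t_0)$ for $t\le t_0$. Proposition~\ref{rec} gives \eqref{decay} for $t\ge t_0$. For $t\le t_0$ it follows from $\|\phi(t)-K\|_{W^{1,1}}\lesssim\varepsilon$. The converse is the content of Propositions~\ref{noreal} and~\ref{onezero}. This proves (i).

Moving kinks satisfy \eqref{S}, and the condition is open by Lemma~\ref{open}. If $\varepsilon\le\varepsilon_0$, then $\kappa$ and $c_*$ are close to $1$, and $|a_*|,|A|\ge\frac12$ for $0\le\eta\le1$. The constants in Sections~\ref{s:setup} and~\ref{s:decay}, including $t_0$, are then absolute. Moreover $|\ell|+|q|\lesssim\varepsilon$ by Lemmas~\ref{open} and~\ref{center}. This proves (ii).

Part (iii) follows from Proposition~\ref{formula}, Lemma~\ref{maj}(a), and the first part of Lemma~\ref{phase}. Here we take $\Theta=0$ at points that are not interior.

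For (iv), Lemma~\ref{maj}(b) allows us to apply the second part of Lemma~\ref{phase}. We replace $\cI$ in \eqref{Theta} by its limit, which depends only on $\xi_0$, and use the resulting $\Theta$ for all $|x|<t$. Since $\sqrt{\nu/\rho}\lesssim t^{-1/2}$, this costs $O(t^{-1/2-\varsigma/2})$. For data in $H^{2,1}\times H^{1,1}$ we can take $\varsigma=\frac13$, and $\cR\lesssim t^{-1/6}$ by Lemma~\ref{maj}(c). The remainder is then $O(t^{-2/3})$.

Finally, let the data be odd, so that $\phi(t,0)=\pi$ for all $t$. Then \eqref{decay} gives $|\ell t+q(t)|\lesssim\varepsilon t^{-1/2}$ for large $t$. Hence $\ell=0$ and $|q|\lesssim\varepsilon t^{-1/2}$. At $x=0$ we have $k_\ell=0$, so the oscillating term in \eqref{asym} is $O(t^{-1/2}|q|)$. Proposition~\ref{formula} at $x=0$ now gives $|q|\lesssim t^{-1/2}\cR$. We may therefore replace $q$ by $0$ in all statements. This completes the proof of Theorem~\ref{main}, and it also proves sufficiency in Proposition~\ref{opt}. \qed

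\end{document}
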